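# The second term of the Lifshitz tail for the fractional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Rojas-Molina found the Lifshitz exponent $d/2\alpha$ of $(-\Delta)^\alpha+V$ on $\mathbb Z^d$. We determine the leading term of $\log N(E)$ and, when $0$ is an isolated atom of the single-site law, the size of the next term. This term has a transition at $\alpha=1/2$. For $\alpha\le1/2$ we compute it exactly. For $\alpha>1/2$ we prove an optimal bound of surface order, which is new even for the ordinary Laplacian.

## 1. Results

Let $0<\alpha\le1$, $T=(-\Delta)^\alpha$ on $\ell^2(\mathbb Z^d)$, and $H=T+V$. The $V_x\ge0$ are i.i.d. and nonconstant, and their distribution function $F$ is positive on $(0,\infty)$. The integrated density of states is $N(E)=\mathbb E\langle\delta_0,1_{(-\infty,E]}(H)\delta_0\rangle$.

On $\mathbb R^d$ put $\mathcal E(f)=\int|\xi|^{2\alpha}|\hat f|^2$. Let $\lambda_*$ be its minimum over normalized functions vanishing outside the unit ball, $\phi\ge0$ the minimizer, and $\omega_d$ the volume of that ball. Set
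$$R=(\lambda_*/E)^{1/2\alpha}.$$

### Previous results

Gebert and Rojas-Molina [GR] proved that $\log|\log N(E)|/\log E\to-d/2\alpha$ if $F(s)\ge cs^\kappa$. They extended this to one-dimensional Laurent matrices in [GR2].

The leading term of $\log N$ is known for $\alpha=1$ [An, BK]. For the continuum fractional Laplacian it is known for Poisson potentials [Ok] and for alloy potentials with an atom at zero [KP1]. Without an atom, [KP2] gives its order. The corresponding result for the range of stable random walks is due to Donsker and Varadhan [DV].

Beyond the leading term, the best results I know concern $\alpha=1$ and the survival probability of an $n$-step walk among Bernoulli obstacles. A correction of surface order $n^{(d-1)/(d+2)}$ is conjectured [Lu]. Bolthausen [Bo] proved a lower bound of this order. Ding, Fukushima, Sun and Xu [DFSX, Remark 5.4] obtained the upper bound up to a power of $\log n$. I know of no second-order result for $\alpha<1$.

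### New results

Assume:

**(A)** $p=\mathbb P(V_0=0)\in(0,1)$, and $\mathbb P(0<V_0<v)=0$ for some $v\in(0,1]$.

Put $\nu=\log(1/p)$. Let $U(x)=\int_0^\infty(e^{-sH}1)(x)\,ds$ be the mean lifetime of the walk with generator $-T$ killed at rate $V$, and put $\tau=\mathbb EU(0)$. For $\alpha<1$ define
$$h(x)=1_{|x|>1}\,K_{d,\alpha}\int\frac{\phi(y)\,dy}{|x-y|^{d+2\alpha}},\qquad K_{d,\alpha}=\frac{4^\alpha\Gamma(d/2+\alpha)}{\pi^{d/2}|\Gamma(-\alpha)|}.$$

**Theorem 1.** Assume (A) and write $\log N(E)=-\nu\omega_dR^d+\Theta(E)$. As $E\downarrow0$:

(a) If $\alpha<1/2$ and $d\ge1$, then
$$\Theta(E)\sim\frac{d\,\nu\,\omega_d\,\tau\,\|h\|_2^2}{2\alpha\lambda_*}\,R^{d-2\alpha}.$$

(b) If $\alpha=1/2$ and $d\ge2$, then
$$\Theta(E)\sim\frac{d\,\nu\,\omega_d\,\tau}{\pi}\,R^{d-1}\log R.$$

(c) If $1/2<\alpha\le1$ and $d\ge2$, then $|\Theta(E)|\le CR^{d-1}$. This order is optimal: if $\mathbb EV_0$ is below a positive constant depending only on $d$ and $\alpha$, then $\Theta(E)\ge cR^{d-1}$.

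The constants in (a) and (b) are finite and positive.

**Corollary 2.** Let $\mathcal R_n$ be the range of the $n$-step simple random walk on $\mathbb Z^d$, $d\ge2$, and let $\nu>0$. With $\lambda_*$ taken at $\alpha=1$,
$$\log\mathbf E\,e^{-\nu|\mathcal R_n|}=-\frac{d+2}2(\nu\omega_d)^{\frac2{d+2}}\Big(\frac{\lambda_*n}{d^2}\Big)^{\frac d{d+2}}+O\big(n^{\frac{d-1}{d+2}}\big).$$

The next result needs no assumption on the law. It implies the main theorem of [GR].

**Theorem 3.** For every $d\geq1$, $\alpha\in(0,1]$ and every function $K=K(E)\to\infty$,
$$(1-o(1))\,\omega_dR^d\,|\log F(KE)|\le-\log N(E)\le(1+o(1))\,\omega_dR^d\,|\log F(E/K)|.$$
Hence $\log N(E)\sim\omega_dR^d\log F(E)$ whenever $|\log F|$ is slowly varying at $0$, for example when $F(s)=s^{\kappa+o(1)}$ with $\kappa>0$.

I do not prove that $\Theta(E)/R^{d-1}$ converges in (c). For $d=1$ and $\alpha\ge1/2$, I obtain only Theorem 3.

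**Ideas used.** Part (c) rests on a differential inequality in which the obstacle density and the time grow together, in the spirit of Russo's formula and Herbst's argument. Parts (a) and (b) use a coarse graining inspired by Sznitman [Sz], the splitting of kinetic energy into high and low momenta of [LSS], and the landscape function of [FM] as a corrector.

Throughout, $E$ is small, and $c,C$ are positive constants independent of $E$.

## 2. Preliminaries

The symbol of $T$ is $\sigma^\alpha$, where $\sigma=\sum_i\sigma_i$ and $\sigma_i=2-2\cos k_i$. We have
$$\langle u,Tu\rangle=\tfrac12\sum_{x\ne y}j(x-y)(u_x-u_y)^2,\qquad j\ge0.$$
For $\alpha<1$, $j$ is strictly positive and $j(x)\sim K_{d,\alpha}|x|^{-d-2\alpha}$ [GR, Theorem 2.2].

We use the Heinz–Kato inequality in the following form. A linear map between $\ell^2(\mathbb Z^d)$ and $L^2(\mathbb R^d)$ that increases neither the norm nor the energy for $\alpha=1$ does not increase the energy for any $\alpha\in(0,1)$.

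Let $\Lambda=[-n_0/2,n_0/2)^d\cap\mathbb Z^d$, where $n_0\asymp R^{d+6}$ is a power of two. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $H_\Lambda=1_\Lambda H1_\Lambda$, with normalized eigenfunctions $\psi_i$ and $\psi_1>0$.

**Lemma 4.**
$$\frac{\mathbb E(E-\lambda_1)_+}{E|\Lambda|}\le N(E)\le2E^{-2}\,\mathbb P(\lambda_1\le E+2E^3).$$

*Proof.* By Jensen's inequality, $\operatorname{Tr}1_\Lambda(E-H)_+1_\Lambda\ge(E-\lambda_1)_+$. The left side has expectation at most $|\Lambda|EN(E)$.

For the upper bound, put $E'=E+2E^3$. The operator $|\Lambda|^{-1}\sum_yH_{\Lambda+y}$ differs from $H$ in norm by at most
$$\sum_xj(x)\min(1,|x|_1/n_0)\le Cn_0^{-\alpha}\le E^3.$$
Let $B(x)$ be the fraction of translates of $\Lambda$ containing $x$ whose lowest eigenvalue is at most $E'$. Then $H+E^3\ge E'(1-B)$. With $\Pi=1_{(-\infty,E]}(H)$, this gives $E^3\Pi\le E'\Pi B\Pi$. By stationarity,
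$$\mathbb E(\Pi B\Pi)(0,0)=\mathbb E[B(0)\Pi(0,0)]\le\mathbb P(\lambda_1\le E').\qquad\square$$

**Lemma 5 (smoothing).** Let $s\ge1$, and let $q(x)\propto e^{-|x|_1/s}$ have sum one. For $0\le u\in\ell^2$ put $w=q*u$, $z=u-w$ and $\mathcal D=\langle u,Tu\rangle-\langle w,Tw\rangle$. Let $f$ be the multilinear interpolation of $w$. Then $w_y\le e^{|x-y|_1/s}w_x$, and for every $\xi>0$,
$$\mathcal E(f)+\mathcal D\le\langle u,Tu\rangle,\qquad\langle z,Tz\rangle\le\mathcal D,\qquad\|z\|^2\le Cs^{2\alpha}\mathcal D,\tag{1}$$
$$0\le\|u\|^2-\|f\|^2\le C\min\big\{s^{2\alpha}\langle u,Tu\rangle,\ \mathcal D/\xi+s^2\xi^{1/\alpha}\|u\|^2\big\}.\tag{2}$$

*Proof.* The pointwise bound holds for $q$, hence for $w$. We have $\hat q=\prod_i\big(1+\sigma_i/(2\cosh(1/s)-2)\big)^{-1}$. Thus $0<\hat q\le1$ and
$$1-\hat q\asymp\min(1,s^2\sigma)\le(s^2\sigma)^\alpha.$$
Jensen and Heinz–Kato give $\mathcal E(f)\le\langle w,Tw\rangle$. The symbol of $\mathcal D$ is $\sigma^\alpha(1-\hat q^2)$, and (1) follows.

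The symbol of $\|u\|^2-\|f\|^2$ is $1-\hat q^2\prod_i(1-\sigma_i/6)$, which lies between $0$ and $C\min(1,s^2\sigma)$. This gives (2); for the second bound, separate $\sigma^\alpha\ge\xi$ from $\sigma^\alpha<\xi$. $\square$

We also need a binomial bound. If each of $n$ sites is independently vacant with probability $e^{-\nu}$, and $\delta\le1/2$, then
$$\mathbb P(\text{fewer than }\delta n\text{ sites are occupied})\le\exp\big(-(1-\delta)\nu n+Cn\delta\log(1/\delta)\big).\tag{3}$$

### The ball

The eigenvalue $\lambda_*$ is simple, $\phi$ is radial, and $\phi\le C(1-|x|)_+^\alpha$. For $\alpha<1$, Ros-Oton and Serra [RS, Theorem 1.1] show that $\phi/(1-|x|)^\alpha$ has a boundary limit $\phi_0$, with
$$\Gamma(1+\alpha)^2\phi_0^2\,d\omega_d=2\alpha\lambda_*.\tag{4}$$
Writing $\delta=|x|-1$, the bound on $\phi$ gives
$$h(x)\le C\delta^{-\alpha}(1+\delta)^{-d-\alpha}.\tag{5}$$
For $\alpha=1$, let $h$ be the measure $|\nabla\phi|\,dS$ on the unit sphere. In all cases, as distributions,
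$$(-\Delta_{\mathbb R^d})^\alpha\phi=\lambda_*\phi-h.\tag{6}$$
For $\alpha<1$ this is clear away from the sphere. The sphere contributes nothing: a test function cut off to its $\varepsilon$-neighbourhood has fractional Laplacian $O(\varepsilon(\varepsilon+|\delta|)^{-1-2\alpha})$, whose integral against $\phi$ is $O(\varepsilon^{1-\alpha})$.

For the ball of radius $\rho$ put
$$\mu_\rho=\lambda_*\rho^{-2\alpha},\qquad\phi_\rho=\rho^{-d/2}\phi(\cdot/\rho),\qquad h_\rho=\rho^{-d/2-2\alpha}h(\cdot/\rho).$$
For $\alpha\le1/2$ let $\mathcal A(\rho)=\int_{|x|>\rho+1}h_\rho^2$. Then
$$\mathcal A(\rho)\sim\|h\|_2^2\,\rho^{-4\alpha}\quad(\alpha<\tfrac12),\qquad\mathcal A(\rho)\sim\frac{\lambda_*}\pi\rho^{-2}\log\rho\quad(\alpha=\tfrac12).\tag{7}$$
The first formula follows from (5). For the second, rescale by $\delta$ and integrate out the tangential variables to obtain
$$h(x)\sim\frac{\phi_0}\pi\int_0^\infty\frac{\sqrt y\,dy}{(y+\delta)^2}=\frac{\phi_0}{2\sqrt\delta},$$
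and then use (4).

In Sections 3–6 we work under the hypotheses of Theorem 1, so $2\alpha\le d$. Define
$$J(t')=\min_{\rho>0}(t'\mu_\rho+\nu\omega_d\rho^d)=\text{const}\cdot t'^{\,d/(d+2\alpha)},\qquad t=\frac{d\,\nu\,\omega_dR^d}{2\alpha E}.$$
For $t'=t$ the minimizer is $\rho=R$. Thus $J(t)=tE+\nu\omega_dR^d\le2tE$, and by concavity
$$J(t)-J(t')\le2E(t-t')\qquad(0\le t'\le t).\tag{8}$$
By (7), parts (a) and (b) both say that $\Theta(E)\sim\tau t\mathcal A(R)$. Lemma 4 and Markov's inequality give
$$\Theta(E)\le J(t)+\log\mathbb Ee^{-t\lambda_1}+O(R^{d-4\alpha}+\log R).\tag{9}$$

### The effective lifetime

In this subsection $\alpha\le1/2$ and (A) holds. For a cube $Q$ of side $r$, let $\mathcal T_Q(g)=\frac12\sum_{x\neq y\in Q}j(x-y)(g_x-g_y)^2$, and let $\bar g_Q$ be the average of $g$ on $Q$. The lower bound on $j$ gives
$$\sum_Q(g-\bar g_Q)^2\le Cr^{2\alpha}\mathcal T_Q(g).\tag{10}$$
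Let $H^Q$ be the operator of the form $\mathcal T_Q+V$ on $\ell^2(Q)$. Put $\tau_Q=|Q|^{-1}\langle1,(H^Q)^{-1}1\rangle\in(0,\infty]$.

**Lemma 6.** We have $\mathbb EU(0)^2<\infty$. For $\varepsilon>0$, $\gamma<d^2/(d+2\alpha)$ and large dyadic $r$,
$$\mathbb P(\tau_Q>\tau+\varepsilon)\le e^{-r^\gamma}.$$

*Proof.* Let $\Sigma_Q(y)=|Q|^{-1}\mathbb E\langle1,e^{-yH^Q}1\rangle$. This is the annealed probability that the walk in $Q$, started uniformly, survives until time $y$.

While fewer than $n\le|Q|/2$ sites have been visited, there are $n$ unvisited sites within distance $Cn^{1/d}$ of the walk. It therefore reaches a new site at rate at least $cn^{-2\alpha/d}\ge c/n$. At each new site it is killed before its next jump with conditional probability at least $c$. Hence $\Sigma_Q(y)\le ne^{-cy/n^2}+e^{-c(n-1)}$. Taking $n\asymp\min(y^{1/3},|Q|)$ gives
$$\Sigma_Q(y)\le Ce^{-cy^{1/3}}+Ce^{-c|Q|}.\tag{11}$$
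The same argument on $\mathbb Z^d$ gives $\mathbb EU(0)^2<\infty$. For fixed $y$, $\Sigma_Q(y)$ converges as $r\to\infty$ to the survival probability on $\mathbb Z^d$, whose integral is $\tau$.

Take dyadic $r_1\asymp r^{d/(d+2\alpha)}$ and $r_0\asymp(\log r)^2$, and put $\eta=r_1^{-2\alpha}/\log r$. Outside an event of probability $r^de^{-cr_1^d}$, every dyadic subcube of side $r_1$ has $V\ge v$ on at least a fraction $(1-p)/2$ of its sites. Then (10) gives $H^Q\ge cr_1^{-2\alpha}$, and so
$$H^Q\ge(1-o(1))(H^Q+\eta)\ge(1-o(1))\bigoplus_{Q'}(H^{Q'}+\eta),$$
where $Q'$ runs over the dyadic subcubes of side $r_0$.

On this event $\tau_Q$ is at most $1+o(1)$ times an average of $(r/r_0)^d$ i.i.d. variables with values in $[0,1/\eta]$. Their mean is $\int_0^\infty e^{-\eta y}\Sigma_{Q'}(y)\,dy$, which tends to $\tau$ by (11). By Chernoff's bound, the average exceeds $\tau+\varepsilon/2$ with probability at most $\exp(-c_\varepsilon\eta(r/r_0)^d)$. $\square$

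## 3. Soft Faber–Krahn inequalities

**Proposition 7.** Let $f\in H^1(\mathbb R^d)$ be nonnegative, bounded and Lipschitz, with $\|f\|^2\le t$.

(i) If $\alpha>1/2$, then for every $b>0$,
$$\mathcal E(f)+\int\min(bf^2,\nu)\ge J(\|f\|^2)-Cb^{-1/2\alpha}R^{d-1}.$$

(ii) Let $\alpha\le1/2$ and fix $m>0$. Suppose that $\|f\|^2\sim t$ and that $a,b\to0$ with $a,b\ge(\log R)^{-C}$. Put $\Psi_b(y)=\min\{my^2,\max(a,by^2),\nu\}$. Then
$$\mathcal E(f)+\int\Psi_b(f)\ge J(\|f\|^2)-(1+o(1))\frac{t\mathcal A(R)}m-\frac{C\log(1/a)}bR^{d-1}.$$

*Proof.* We first show that, for every $\rho$,
$$\mathcal E(f)\ge\mu_\rho\|f\|^2-2\|f\|\int fh_\rho-C_0\mu_\rho\int_{|x|>\rho}f^2.\tag{12}$$
Scale to $\rho=1$ and write $f=\langle\phi,f\rangle\phi+g$. By (6),
$$\mathcal E(f)-\lambda_*\|f\|^2=-2\langle\phi,f\rangle\int fh+\mathcal E(g)-\lambda_*\|g\|^2.$$
For some $C_0$ and all $g\perp\phi$ we have $\mathcal E(g)+C_0\lambda_*\int_{|x|>1}g^2\ge\lambda_*\|g\|^2$. Otherwise Rellich's theorem would produce a second ground state of the ball, orthogonal to $\phi$. This proves (12).

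Replacing $R$ by the radius corresponding to $\|f\|^2$, we may assume $\|f\|^2=t$; the proof of (i) does not need $R$ to be large. Rearrangement does not increase $\mathcal E$ [AL], so we may take $f$ radially decreasing. Let $\Psi$ denote the penalty in (i) or (ii). We may assume $\mathcal E(f)+\int\Psi(f)\le J(t)$. We may also assume that $bR^{2\alpha}$ exceeds a large constant, since (i) is trivial otherwise.

Put $M=\sqrt{\nu/b}$, and let $\rho$ be the radius of $\{f>M\}$. There $\Psi(f)=\nu$, so $\rho\le CR$. Also $\|f\wedge M\|^2\le J(t)/b\le t/4$, so
$$\mu_\rho t/4\le\mathcal E((f-M)_+)\le J(t).$$
Thus $\rho\asymp R$, and we can assume $C_0\mu_\rho\le b/4$. With $\tilde h=\sqrt t\,h_\rho$, (12) gives
$$\mathcal E(f)+\int\Psi(f)\ge t\mu_\rho+\nu\omega_d\rho^d-\int_{|x|\ge\rho}\big(2\tilde hf+C_0\mu_\rho f^2-\Psi(f)\big).\tag{13}$$
The first two terms sum to at least $J(t)$. In the last integral, $f\le M$ and $\Psi(f)\ge bf^2$.

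If $\alpha=1$, the measure $\tilde h$ has mass $O(R^{d-1})$, which proves (i).

Let $\alpha<1$ and $\delta=|x|-\rho$. By (5), $\tilde h\le C\delta^{-\alpha}(1+\delta/R)^{-d-\alpha}$. The integrand in (13) is at most $\min(2M\tilde h,\,2\tilde h^2/b)$. Put $\delta_0=b^{-1/2\alpha}$. By the first bound, the region $\delta\le\delta_0$ contributes at most $CR^{d-1}\delta_0$. If $\alpha>1/2$, the second bound gives the same estimate for $\delta>\delta_0$. This proves (i).

For (ii), put $\delta_1=C(ab)^{-1/2\alpha}$ with $C$ large. The region $\delta\le\delta_1$ contributes at most $CR^{d-1}b^{-1}\log(1/a)$ if $\alpha=1/2$. If $\alpha<1/2$, it contributes at most $R^{d-1}(\log R)^C=o(t\mathcal A(R))$.

For $\delta>\delta_1$ use $\Psi_b(f)\ge\min\{mf^2,(a+bf^2)/2\}$. With the second entry, the integrand is at most $4\tilde h^2/b-a/2\le0$. With the first, it is at most $\tilde h^2/(m-C_0\mu_\rho)$. So this region contributes at most $(1+o(1))t\mathcal A(\rho)/m$.

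All these contributions are $o(R^d)$. Hence (13) forces $\rho\sim R$, and $\mathcal A(\rho)\sim\mathcal A(R)$. $\square$

**Corollary 8.** Let $\alpha>1/2$, $O\subset\mathbb Z^d$, $0<b\le1$, $u\ge0$ and $\|u\|^2\le t$. Then
$$\langle u,(T+v1_O)u\rangle+\nu\sum_{x\notin O}\frac{bu_x^2}{1+bu_x^2}\ge J(\|u\|^2)-Cb^{-1/2\alpha}R^{d-1}.\tag{14}$$

*Proof.* We first prove this lower bound for $\langle u,Tu\rangle+\sum\min(bu^2,\nu)$. We may assume $\langle u,Tu\rangle\le J(\|u\|^2)$. Apply Lemma 5 with $s=1$. On $x+[0,1)^d$ we have $f^2\le C(u_x^2+z_x^2)$, so for small $c$,
$$\int\min(cbf^2,\nu)\le\sum\min(bu^2,\nu)+\mathcal D.$$
By (2) and concavity,
$$J(\|u\|^2)-J(\|f\|^2)\le CJ(\|u\|^2)^2/\|u\|^2\le CR^{d-2\alpha}.$$
Proposition 7(i) gives the claim.

Now use the identity
$$\frac x{1+x}=\int_0^\infty\min(x/y,1)\,\frac{2y\,dy}{(1+y)^3}.$$
Apply the claim with $\min(1,\nu b/y)$ in place of $b$, and average against this probability measure. Its moment of order $1/2\alpha$ is finite, so (14) follows for $O=\emptyset$. For general $O$, apply that case with $b\min(1,v/\nu)$. $\square$

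## 4. Lower bounds in Theorem 1

For $\rho\sim R$ let $\varphi_x=\int_{x+[0,1)^d}\phi_\rho$. This function is supported in $A=\{x\in\mathbb Z^d:|x|\le\rho+d\}$, and $|A|=\omega_d\rho^d+O(R^{d-1})$. Jensen and Heinz–Kato give the first bound below. Estimating the variance on each cell by translation differences gives the second:
$$\langle\varphi,T\varphi\rangle\le\mu_\rho,\qquad1-\|\varphi\|^2\le C\int\min(1,|\xi|^2/\rho^2)\,|\hat\phi|^2.\tag{15}$$
The last quantity is $O(R^{-2\alpha})$. For $\alpha<1$ it is $o(R^{-2\alpha})$, by dominated convergence.

**Case $\alpha>1/2$.** Take $\rho=R+C$ with $\mu_\rho/\|\varphi\|^2\le E(1-1/R)$. The event that $V=0$ on $A$ has probability $e^{-\nu|A|}$, so Lemma 4 gives $\Theta\ge-CR^{d-1}$.

Alternatively, require $V=0$ only on $\{|x|\le R-2d\}$, which has at most $\omega_d(R-d)^d$ sites. The conditional mean of $\langle\varphi,V\varphi\rangle/\|\varphi\|^2$ is at most $CR^{-1-2\alpha}\mathbb EV_0$. This is at most $E/2R$ when $\mathbb EV_0$ is small, and Lemma 4 then gives $\Theta\ge cR^{d-1}$.

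**Case $\alpha\le1/2$.** Write $\mathcal A=\mathcal A(R)$. Fix $\varepsilon\in(0,1)$ and choose $\rho$ with $\mu_\rho=E+(1-\varepsilon)\tau\mathcal A$. Let $g=h_\rho$ on the lattice points with $\rho+\log R<|x|<R^2$, and $g=0$ elsewhere.

In this annulus $|\nabla\log h_\rho|\le C/\log R$, and the asymptotics of $j$ give $T\varphi=-(1+o(1))h_\rho$ uniformly. By (5) and (7), $\|g\|^2\sim\mathcal A$. The edges crossing the two boundary spheres contribute $O(R^{d-1}/t)=o(\mathcal A)$ to $\langle g,-\Delta g\rangle$. Hence
$$\langle T\varphi,g\rangle\sim-\mathcal A,\qquad\langle g,Tg\rangle\le\|g\|^{2-2\alpha}\langle g,-\Delta g\rangle^\alpha=o(\mathcal A).$$
Since $HU=1$,
$$\langle gU,HgU\rangle=\sum g^2U+\tfrac12\sum j(x-y)U_xU_y(g_x-g_y)^2.$$
By Lemma 6 this has expectation $(\tau+o(1))\mathcal A$.

The potential $V1_{A^c}$ has the law of $V$ conditioned to vanish on $A$. Test $T+V1_{A^c}$ with $\varphi+gU$, whose norm is at least $\|\varphi\|$. The cross term has expectation $-(2\tau+o(1))\mathcal A$, so by (15),
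$$\mathbb E[\lambda_1\mid V|_A=0]\le\mu_\rho-(\tau+o(1))\mathcal A\le E-\varepsilon\tau\mathcal A/2.$$
Also $\nu|A|=\nu\omega_dR^d-(1-\varepsilon+o(1))\tau t\mathcal A$. Lemma 4 gives $\Theta\ge(1-\varepsilon-o(1))\tau t\mathcal A$, as required.

## 5. The upper bound for $\alpha>1/2$

By (9), it suffices to prove
$$\log\mathbb Ee^{-t\lambda_1}\le-J(t)+CR^{d-1}.\tag{16}$$
By monotonicity we may take $V=v1_O$, where $O\subset\Lambda$ is the set of obstacles. Under $\mathbb P_\theta$, let each site lie outside $O$ independently with probability $e^{-\theta\nu}$.

Put $\eta=(2\alpha-1)/4$, and fix an integer $k\ge d$ with $|\Lambda|^{1/k}\le R^\eta$. Define
$$G=E(H_\Lambda+E)^{-1},\qquad S=1+\operatorname{Tr}G^k,\qquad\Gamma_\theta=\theta t\lambda_1-\frac{R^{d-1}}{\log R}\log S,$$
and $\Phi(\theta)=-\log\mathbb E_\theta e^{-\Gamma_\theta}$. The term $\log S$ serves to handle configurations with a small spectral gap. Since $1\le S\le1+|\Lambda|$,
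$$\Phi(0)\ge-CR^{d-1},\qquad\mathbb Ee^{-t\lambda_1}\le e^{-\Phi(1)}.$$
For $x\in\Lambda\setminus O$ put $D_x=\Gamma_\theta(O\cup\{x\})-\Gamma_\theta(O)$. Both terms of $\Gamma_\theta$ contribute nonnegatively to $D_x$. Differentiation gives
$$\Phi'(\theta)=\frac{\mathbb E_\theta[e^{-\Gamma_\theta}\mathcal B]}{\mathbb E_\theta e^{-\Gamma_\theta}},\qquad\mathcal B=t\lambda_1+\nu\sum_{x\in\Lambda\setminus O}(1-e^{-D_x})\ge0.$$
Integrating the following deterministic bound over $[1/R,1]$ therefore proves (16).

**Proposition 9.** Fix $\gamma\in(1/2\alpha,1)$. For every $O$ and every $\theta\in[1/R,1]$,
$$\mathcal B\ge J(t)-C\theta^{-\gamma}R^{d-1}.$$

*Proof.* We may assume $\lambda_1\le2E$. Put $g_x=(H_\Lambda+E)^{-1}(x,x)$. The entries of $G$ are nonnegative and at most those of $E(T+E)^{-1}$. Fourier integration thus gives
$$G^{k+1}(x,x)\le CR^{-d},\qquad g_x\le C\log R,\qquad g_x\le C\ \text{ if }d>2\alpha.$$
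Adding an obstacle at $x$ changes $G$ to
$$G'=G-\frac v{E(1+vg_x)}\,G\delta_x\otimes G\delta_x.$$
In the expansion $G^k-G'^k=\sum_iG^i(G-G')G'^{k-1-i}$, all matrices have nonnegative entries. Keeping only the term $i=k-1$ and using $\log(S/S')\ge(S-S')/S$, we get
$$D_x\ge R^{d+3\eta}\,G^{k+1}(x,x)/S.\tag{17}$$
Define $\gamma_0\in(0,1)$ by $2J(t/2)=(1+2\gamma_0)J(t)$.

**Case 1: $S>R^{2\eta}$.** The power mean inequality gives
$$\operatorname{Tr}G^{k+1}\ge|\Lambda|^{-1/k}(S-1)^{1+1/k}\ge SR^{-\eta}/2.$$
Also $v\sum_{x\in O}G^{k+1}(x,x)\le\operatorname{Tr}H_\Lambda G^{k+1}\le ES$. Hence the numbers $y_x=R^{d+2\eta}G^{k+1}(x,x)/S$ satisfy $\sum_{x\notin O}y_x\ge R^{d+\eta}/4$. They are bounded by a constant, and by $D_x$. Thus $\mathcal B\ge cR^{d+\eta}\ge J(t)$.

**Case 2: $S\le R^{2\eta}$ and $\lambda_2\le\lambda_1+\gamma_0E$.** We follow the Krahn–Szegő argument. By continuity, there is $u\in\operatorname{span}(\psi_1,\psi_2)$ with $\|u_+\|^2=\|u_-\|^2=t/2$. Since $\lambda_2\le3E$, (17) gives $D_x\ge bu_x^2$ with $b=cR^{\eta-2\alpha}$. Moreover
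$$t\lambda_2\ge\langle u_+,Hu_+\rangle+\langle u_-,Hu_-\rangle.$$
Use $1-e^{-y}\ge y/(1+y)$ and apply (14) to $u_+$ and $u_-$. This gives
$$\mathcal B\ge2J(t/2)-\gamma_0tE-o(R^d)\ge J(t).$$

**Case 3: $\lambda_2>\lambda_1+\gamma_0E$.** Put $u=\sqrt t\,\psi_1$. Let $\lambda'>\lambda_1$ be the lowest eigenvalue after adding an obstacle at $x$. If $\lambda'-\lambda_1\le\gamma_0E/2$, the eigenvalue equation for a rank-one perturbation gives
$$\frac{\psi_1(x)^2}{\lambda'-\lambda_1}=\frac1v+\sum_{i\ge2}\frac{\psi_i(x)^2}{\lambda_i-\lambda'}\le C(1+g_x).$$
Since $\theta tE\ge cR$, in either case
$$1-e^{-D_x}\ge(1-e^{-cR})\big(1-e^{-c\theta u_x^2/(1+g_x)}\big).\tag{18}$$
If $d>2\alpha$, then $g_x\le C$, and (14) with $b=c\theta$ finishes the proof.

It remains to treat $d=2$, $\alpha=1$. Let $\varrho_x=\operatorname{dist}(x,O\cup\Lambda^c)$. We need two bounds.

- The effective resistance in $\mathbb Z^2$ grows logarithmically, so $g_x\le C\log(2+\varrho_x)$.
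- If $x'\sim x$ and $\varrho_x$ is large, then $|\log u_x-\log u_{x'}|\le C/\varrho_x$. Indeed, if $2\cosh\beta-2=\lambda_1$, the positive function $(x,n)\mapsto u_xe^{\beta n}$ is harmonic on $(\Lambda\setminus O)\times\mathbb Z$. The Harnack and difference estimates [LL, §6.3] apply to it.

Take $C_1$ large and $c$ small, and set
$$\ell_*=\log(C_1/\theta),\qquad\ell_x=\log\max(\varrho_x,C_1/\theta),\qquad y_x=c\theta u_x^2/\ell_x,$$
$$\zeta_x=\min\{1,(1+y_x)\ell_*/\ell_x\}^{1/2},\qquad\tilde u=\zeta u,\qquad b=c\theta/(4\ell_*).$$
The last factor in (18) is at least $1-e^{-y_x}$. We have $b\tilde u_x^2\le y_x(1+y_x)/4$ and $e^y\ge1+y(1+y)/2$. Therefore
$$1-e^{-y_x}\ge\frac{b\tilde u_x^2}{1+b\tilde u_x^2}+\frac{c\,y_x}{(1+y_x)^3}.\tag{19}$$
Where $\zeta_x<1$ we have $\varrho_x>C_1/\theta$ and $1+y_x\le\ell_x$. At such sites the last term of (19) is at least $c\theta u_x^2/\log^4\varrho_x$, and $|\zeta_x-\zeta_{x'}|\le C/\varrho_x$ for $x'\sim x$.

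The ground state representation reads
$$\langle\tilde u,(H-\lambda_1)\tilde u\rangle=\sum_{\text{edges }xx'}u_xu_{x'}(\zeta_x-\zeta_{x'})^2.$$
Together with (8), it gives
$$\langle\tilde u,H\tilde u\rangle+J(t)-J(\|\tilde u\|^2)\le t\lambda_1+\sum_{\zeta_x<1}(C\varrho_x^{-2}+2E)u_x^2.$$
The last sum is absorbed by $\nu$ times the last term of (19), because $C_1/\theta<\varrho_x\le R^C$ and $\theta\ge1/R$. Applying (14) to $\tilde u$ yields
$$\mathcal B\ge(1-e^{-cR})\big(J(t)-CR\sqrt{\ell_*/\theta}\,\big).\qquad\square$$

This completes the proof of Theorem 1(c).

*Proof of Corollary 2.* Take $\alpha=1$ and choose $E$ so that $t=n/2d$. The main term in the statement is then $-J(t)$. The quantity $\mathbf Ee^{-\nu|\mathcal R_n|}$ is the annealed probability of avoiding Bernoulli obstacles.

The walk cannot leave $\Lambda$. By Perron–Frobenius, its transition matrix restricted to $\Lambda\setminus O$ has norm at most $e^{-\lambda_1/2d}$. Thus $\mathbf Ee^{-\nu|\mathcal R_n|}\le|\Lambda|^{1/2}\mathbb Ee^{-t\lambda_1}$, and (16) applies.

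For the lower bound, which is known [Bo], take the set $A$ of Section 4. Its Dirichlet eigenvalue is at most $E$. Translate it so that its ground state is maximal at the origin. The walk then stays in $A$ with probability at least $(1-E/2d)^n=e^{-tE-O(R^{d-2})}$. $\square$

## 6. The upper bound for $\alpha\le1/2$

Here $d>2\alpha$. Fix a small $\varepsilon>0$. By (9), it suffices to construct a random variable $Z$ such that $\mathbb Ee^Z\le C$ and, for every configuration,
$$t\lambda_1+Z\ge J(t)-(\tau+C\varepsilon)\,t\mathcal A(R).\tag{20}$$

Put $\Xi=\log|\Lambda|$. Let $L=\log R$ if $d\ge2$, and $L=(\log R)^3$ if $d=1$. Choose a dyadic $r\asymp L^{0.9}$ and set
$$s=L^{0.95},\quad M^2=L^{1.001},\quad\kappa=L^{-0.005},\quad a=L^{-3d},\quad b=s^{-2\alpha}L^{-0.02},\quad b'=\frac\nu{4M^2}.$$

### Step 1: the variable $Z$

Partition $\mathbb Z^d$ into dyadic cubes $Q$ of side $r$. Call $x$ an obstacle if $V_x>0$ or $x\notin\Lambda$, and let $n_Q$ count the obstacles in $Q$. A cube in $\Lambda$ is

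- *sparse* if $n_Q<L^{-0.01}r^d$;
- *bad* if it is not sparse and $\tau_Q>\tau+\varepsilon$.

All other cubes, including those outside $\Lambda$, are *good*. Let $Y_Q$ equal $(1-\kappa)\nu r^d$, $1$ and $0$ for sparse, bad and good cubes respectively. Put
$$X_Q=\nu r^d-\Xi\,1_{n_Q\ge1}-n_Q\log(r^d/p).$$
For $Q\subset\Lambda$, summing over the value of $n_Q$ gives
$$\mathbb Ee^{X_Q}\le1+e^{-\Xi}\sum_{n\ge1}1/n!\le1+2/|\Lambda|.$$
Also $\mathbb Ee^{Y_Q}\le1+2/|\Lambda|$. This follows from (3) and Lemma 6, with $\gamma=5/4$ for $d\ge2$ and $\gamma=1/2$ for $d=1$, since $\kappa r^d\gg\Xi$ and $r^\gamma\gg\Xi$.

For a family $\mathcal H$ of cubes in $\Lambda$, let $\partial\mathcal H$ be the set of cubes outside $\mathcal H$ that share a face with one of its members. Define
$$Z=\max_{\mathcal H}\Big(\sum_{Q\in\mathcal H}X_Q+\sum_{Q\notin\mathcal H}Y_Q-2d\,\Xi\,|\partial\mathcal H|\Big)\ge0.$$
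A family is determined by its boundary faces, and it has at most $2d|\partial\mathcal H|$ of them. By independence,
$$\mathbb Ee^Z\le(1+2/|\Lambda|)^{|\Lambda|}(1+e^{-\Xi})^{2d|\Lambda|}\le C.$$

### Step 2: energy estimates

To prove (20), we may assume $t\lambda_1\le J(t)$. Apply Lemma 5 to $u=\sqrt t\,\psi_1$, and put $W=\mathcal D+\sum Vu^2$. Then
$$t\lambda_1\ge\mathcal E(f)+W.\tag{21}$$
By (2), $\|f\|^2\sim t$. Taking $\xi=CE/\varepsilon$ in (2) and using (8) gives
$$J(t)-J(\|f\|^2)\le\varepsilon W+C_\varepsilon s^2R^{d-2}.\tag{22}$$

Let $w_Q=\max_Qw$. Since $r\ll s$, both $w$ and $f$ equal $(1+o(1))w_Q$ on $Q$ and its neighbours. Summing $w^2\le2u^2+2z^2$ over the obstacles gives
$$s^{-2\alpha}\sum_Qn_Qw_Q^2\le CW.\tag{23}$$

Next apply (10) along the dyadic cubes descending from $Q$ to a point $x\in Q$. Since $d>2\alpha$, the differences of successive averages are summable, and
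$$z_x^2\le C\mathcal T_Q(z)+Cr^{-d}\sum_Qz^2.$$
Choosing one obstacle in each cube that has any, we obtain
$$\sum_{Q:\,n_Q\ge1}w_Q^2\le C(1+s^{2\alpha}r^{-d})W\le C(L/\Xi)W.\tag{24}$$
By (23) and (24), for small $c$ the numbers
$$e_Q=c\varepsilon\big(s^{-2\alpha}n_Q+(\Xi/L)1_{n_Q\ge1}\big)w_Q^2$$
satisfy $\sum_Qe_Q\le\varepsilon W$.

On a good cube in $\Lambda$, Cauchy–Schwarz gives
$$r^d\bar u_Q^2\le\tau_Q\langle u,H^Qu\rangle\le(\tau+\varepsilon)\Big((1+\varepsilon)\mathcal T_Q(z)+C_\varepsilon\mathcal T_Q(w)+\sum_QVu^2\Big).$$
The pointwise bound in Lemma 5 gives
$$\mathcal T_Q(w)\le Cr^{d+2-2\alpha}s^{-2}w_Q^2\le CL^{-0.04}s^{-2\alpha}n_Qw_Q^2.$$
Thus $\sum_{\rm good}r^d\bar u_Q^2\le(\tau+C\varepsilon)W$, by (1) and (23).

Call a cube *deep* if every cube within distance $sL^2$ of it is good. The kernel $q$ varies by a factor $1+o(1)$ on each cube, and its mass beyond distance $sL^2$ is $O(e^{-L^2/2})=o(t^{-1/2})$. Young's inequality therefore gives
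$$\sum_{\rm deep}r^dw_Q^2\le(\tau+C_2\varepsilon)W+1.\tag{25}$$
Define $m$ by $(1+\varepsilon)m(\tau+C_2\varepsilon)=1-2\varepsilon$.

### Step 3: comparison on each cube

With the functions of Proposition 7(ii), put $\Psi=(1-4\kappa)\Psi_b+4\kappa\Psi_{b'}$. Then $\Psi\le\Psi_b\le\nu$, and $\Psi(y)\le(1-2\kappa)\nu$ when $y^2\le2M^2$. Let $I_Q=\int_{Q+[0,1)^d}\Psi(f)$, and choose
$$\mathcal H=\{Q\subset\Lambda:\ w_Q>M\}.$$
We have $M^2\gg L$ and $s^{-2\alpha}M^2\gg\log r$. Hence
$$I_Q\le\nu r^d\le e_Q+X_Q\qquad(Q\in\mathcal H).\tag{26}$$

Call $Q\notin\mathcal H$ *marked* if it is sparse, bad, or in $\partial\mathcal H$. We claim that for $Q\notin\mathcal H$,
$$I_Q+2d\,\Xi\,1_{\partial\mathcal H}+1_{\rm marked}\le e_Q+Y_Q+ar^d1_{\text{not deep}}+(1+\varepsilon)mr^dw_Q^2\,1_{\rm deep}.\tag{27}$$

If $Q$ is sparse, then $Y_Q-I_Q\ge\kappa\nu r^d\ge2d\,\Xi+1$, which suffices.

Otherwise $e_Q\ge3br^dw_Q^2$, while
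$$I_Q\le\min\{ar^d+2br^dw_Q^2,\ (1+\varepsilon)mr^dw_Q^2\}.$$
If $Q\in\partial\mathcal H$, then $w_Q\ge M/2$, and the remaining amount $br^dw_Q^2$ exceeds $2d\,\Xi+1$. If $Q\notin\partial\mathcal H$, it is marked only when it is bad, and then $Y_Q=1$. This proves (27).

Every cube outside $\mathcal H$ that is not deep lies within distance $CsL^2$ of a marked cube. Indeed, it is close to a cube that is not good. That cube is either marked or in $\mathcal H$, and in the second case a shortest path to it meets $\partial\mathcal H$. Since $a(CsL^2)^d\le1$, the terms $ar^d$ in (27) sum to at most the number of marked cubes.

Summing (26) and (27) and using (25), we obtain
$$\int\Psi(f)\le(1-\varepsilon)W+Z+C.$$
Together with (21) and (22), this gives
$$t\lambda_1+Z\ge\mathcal E(f)+\int\Psi(f)+J(t)-J(\|f\|^2)-C_\varepsilon s^2R^{d-2}-C.$$
Apply Proposition 7(ii) to $\Psi_b$ and $\Psi_{b'}$, and take the convex combination. The resulting surface error is
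$$C\Big(\frac1b+\frac\kappa{b'}\Big)\log(1/a)\,R^{d-1}\le CL^{0.996}(\log L)R^{d-1}=o(t\mathcal A(R)).$$
Since $1/m=\tau+O(\varepsilon)$, (20) follows. This completes the proof of Theorem 1. $\square$

## 7. Proof of Theorem 3

By monotonicity of $F$, we may assume $K\le\log R$.

For the lower bound on $N$, choose $\rho$ with $\mu_\rho=E(1-3/K)$. The estimates (15) hold for all $d$ and $\alpha$. They show that $\lambda_1\le E(1-1/K)$ if $V\le E/K$ on $A$. This event has probability $F(E/K)^{|A|}$, and Lemma 4 applies.

For the upper bound, call $x$ an obstacle if $V_x>KE$ or $x\notin\Lambda$. Put $\nu_E=|\log F(KE)|$, which is bounded away from zero. Use dyadic cubes of side $r\asymp(KE)^{-1/2\alpha}$. Call a cube sparse if it has fewer than $K^{-1/2}r^d$ obstacles. Let $D\subset\mathbb R^d$ be the union of the sets $Q+[0,1)^d$ over sparse $Q$.

Suppose $\lambda_1\le E+2E^3$, and apply Lemma 5 to $u=\psi_1$ with $s=r$. Then $\mathcal E(f)\le(1+o(1))E$ and $\|f\|\to1$. Moreover
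$$\int_{D^c}f^2\le CK^{1/2}\sum_{\rm obstacles}(u^2+z^2)\le CK^{-1/2}=:\xi^3.$$
Assume $|D|\le\omega_dR^d$, and put $g=(f-\xi R^{-d/2})_+$. Then
$$|\{g>0\}|\le|D|+\xi R^d,\qquad\|f-g\|^2\le\omega_d\xi^2+\xi^3,\qquad\mathcal E(g)\le\mathcal E(f).$$
The Faber–Krahn inequality gives $|D|\ge(1-o(1))\omega_dR^d$.

So in all cases there are at least $n=(1-o(1))\omega_d(R/r)^d$ sparse cubes. By (3), this has probability at most $|\Lambda|^n\exp(-(1-o(1))\nu_Er^dn)$. Since $r^d\gg\log|\Lambda|$, Lemma 4 gives the bound.

The last assertion follows by letting $K\to\infty$ sufficiently slowly. $\square$
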